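\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\Ein}{Ein}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\begin{document}
\title{Large values of typical Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random wave model predicts that the maximum of the Eisenstein series $E(z,\frac12+it)$ over a compact part of the modular surface has order $\log t$. We prove unconditionally that this prediction fails for almost all $t$: outside a set of $t$ of arbitrarily small density, the maximum is at least a constant multiple of $(\log t)^2$. As an application, for almost all $t$ the mass of the Eisenstein series fails to equidistribute uniformly on balls of radius $o((\log t)^3/t)$. The proof uses amplified moments to show that at almost every height there are quadratic Dirichlet $L$-functions of very small conductor which take very large values.
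\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic questions of quantum chaos is how large a Laplace eigenfunction can be. On the modular surface the continuous spectrum is spanned by the functions $E_t(z)=E(z,\frac12+it)$, where
$$
E(z,s)=\frac12\sum_{(m,n)=1}\frac{y^s}{|mz+n|^{2s}}\qquad(z=x+iy,\ \Re s>1).
$$
We measure their size away from the cusp by
$$
M(t)=\max_{z\in\mathcal K}|E_t(z)|,\qquad \mathcal K=\{x+iy:\ |x|\le\tfrac12,\ \tfrac12\le y\le2\}.
$$

Luo and Sarnak \cite{LS} proved that the mean square of $E_t$ on $\mathcal K$ is asymptotic to a constant multiple of $\log t$. Berry's model \cite{Berry}, which was brought to the modular surface by Hejhal and Rackner \cite{HR}, compares $E_t/\sqrt{\log t}$ (made real by a unimodular factor) with a Gaussian random wave of frequency $t$. The maximum of such a wave has order $\sqrt{\log t}$, see Burq and Lebeau \cite{BL}. The model therefore predicts
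\begin{equation}\label{prediction}
M(t)\asymp\log t .
\end{equation}

The model is known to give the correct regularised fourth moment, by work of Djankovi\'c and Khan \cite{DK}. Much less is known about the maximum. Upper bounds by a power of $t$ were obtained by Young \cite{Young} and Blomer \cite{Blomer}, the latter showing that $M(t)\ll t^{1/3+\varepsilon}$.

Known large values occur along exceptional sequences. For cusp forms they were found at Heegner points by Iwaniec and Sarnak \cite{IS} and by Mili\'cevi\'c \cite{Mil}. For Eisenstein series one has $\zeta(2s)E(i,s)=2\zeta_{\mathbb Q(i)}(s)$, so large values of Dedekind zeta functions \cite{BDHHS} show that \eqref{prediction} cannot hold for every $t$. However, Selberg's central limit theorem shows that $|E_t(i)|=(\log t)^{o(1)}$ for almost all $t$.

This leaves open whether \eqref{prediction} describes a typical Eisenstein series. For almost all $t$, the best lower bound of which we are aware is $M(t)\gg\sqrt{\log t}$, which follows from \cite{LS}. In this paper we answer the question in the negative.

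\subsection{Setup and statement of main results}
Theorems \ref{thm:main}--\ref{thm:L} are unconditional.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a $\delta>0$ such that, for all large $T$, we have
$$
M(t)\ge\delta(\log t)^2
$$
for all $t\in[T,2T]$ outside a set of measure at most $\varepsilon T$.
\end{thm}

This exceeds the prediction \eqref{prediction} by a factor $\log t$, and the earlier lower bound by a factor $(\log t)^{3/2}$. We do not prove a matching upper bound.

The peaks are high enough to affect the distribution of mass. Write $B(z,r)$ for the hyperbolic ball with centre $z$ and radius $r$.

\begin{thm}\label{thm:mass}
Suppose that $r=r(T)>0$ satisfies $r=o((\log T)^3/T)$, and fix $A>0$. Then
$$
\max_{z\in\mathcal K}\frac1{\operatorname{vol}B(z,r)}\int_{B(z,r)}|E_t|^2\,d{\operatorname{vol}}\ \ge\ A\log t
$$
for all $t\in[T,2T]$ outside a set of measure $o(T)$.
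\end{thm}

By contrast, de Courcy-Ireland \cite{dCI} showed that a random spherical harmonic of frequency $t$ equidistributes uniformly on all balls of radius $r$ once $rt/\log t\to\infty$. Humphries \cite{Hum} used large values at Heegner points to rule out equidistribution near the scale $1/t$ along a subsequence of cusp forms, and our deduction of Theorem \ref{thm:mass} rests on the same principle.

Both theorems come from a statement about Dirichlet $L$-functions. Throughout, $\ell=\log\log T$, and $\chi_d$ is the Kronecker symbol attached to a fundamental discriminant $d$.

\begin{thm}\label{thm:L}
For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If $T$ is large, then for each $t\in[T,2T]$ outside a set of measure at most $\varepsilon T$ there are coprime fundamental discriminants $d>0>d'$ such that $\log|d|$ and $\log|d'|$ lie within $\sqrt\ell$ of $4\ell$, and
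$$
|L(\tfrac12+it,\chi_d)L(\tfrac12+it,\chi_{d'})|\ge\delta|dd'|^{1/4}(\log T)^2,\qquad L(1,\chi_{dd'})\le\delta^{-1}.
$$
\end{thm}

Our last result places the large values in every part of the surface.

\begin{thm}\label{thm:local}
Assume the Riemann Hypothesis for the $L$-functions of class group characters of imaginary quadratic fields. Then Theorem \ref{thm:main} remains true when $M(t)$ is replaced by the supremum of $|E_t|$ over any fixed non-empty open subset of the upper half-plane, with $\delta$ independent of the subset.
\end{thm}

A proof of this hypothesis is given in the recent preprint \cite[Corollary 21.9]{ERH}. We keep it as an assumption, and use it only in Section \ref{sec:local}.

\subsection{The amplifiers}
The following heuristic explains the exponents. The quantity $\log|L(\frac12+it,\chi_d)|$ resembles a Gaussian of variance $\ell/2$, so it exceeds $2\ell$ with probability about $(\log T)^{-4}$. There are about $(\log T)^4$ discriminants of size $(\log T)^4$. If their $L$-functions behave independently, one of them should reach $(\log T)^2\approx|d|^{1/4}\log T$.

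To prove this we attach to each $d$ an amplifier which detects the rare event, and apply the second moment method to the sum over $d$. Weighting an $L$-function by a Dirichlet polynomial in order to find large values is the idea of Soundararajan's resonance method \cite{SoundRes}, and short substitutes for Euler products are familiar from Harper \cite{Harper}. As in the work of Arguin, Bourgade and Radziwi{\l}{\l} \cite{ABR} and Arguin and Bailey \cite{AB}, our amplifiers confine a sum over primes to a window of bounded length. We achieve this by superposing complex powers of an Euler product.

Let $B$ be a large absolute constant, to be fixed in Section \ref{sec:nonzero}. Let $P$ be a large parameter, let $T$ be large in terms of $P$, and put
$$
\eta=\frac1{100(B+1)},\qquad X=T^\eta,\qquad\cL=\log X,\qquad q=4\prod_{p\le P}p .
$$
Implied constants are independent of $P$ unless this is indicated, and $o(1)$ refers to $T\to\infty$ with $P$ fixed.

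Let $\cD_\pm$ be the set of squarefree integers $d\equiv1\pmod q$ with
$$
\pm d>0,\qquad\big|\log|d|-4\ell\big|\le\sqrt\ell,\qquad\sum_{p\mid d}\frac1p\le P^{-1/2},
$$
and let $\cD=\cD_+\cup\cD_-$. Each $d\in\cD$ is a fundamental discriminant with $\chi_d(p)=1$ for $p\le P$. We define
$$
\sigma_d^2=\sum_{\substack{P<p\le X\\p\nmid d}}\frac1p,\qquad
y_d=\sigma_d^2+\frac14\log\frac{|d|}{Pq},\qquad
\theta_d=\frac{4\sigma_d^2-2y_d}{\sigma_d},\qquad
\mu_d=\frac{Pq}{|d|}\cdot\frac{e^{-\theta_d^2/4}}{2\sqrt\pi\,\sigma_d}.
$$

We need two smooth weights. Put $G(u)=e^{-u^4}$. Let $b(x)$ be the multiple of $\exp(-1/(1-x^2))$ on $(-1,1)$ with integral $1$, and let $k(w)=\int_{-1}^1b(x)e^{wx}\,dx$. Then $k(0)=1$, and it is standard that $k(w)\ll\exp(-c_0\sqrt{|w|})$ for $|\Re w|\le1$, with some $c_0>0$. Set
$$
V(x)=\frac1{2\pi i}\int_{(1)}x^{-s}G(s)\frac{ds}s,\qquad
W(n)=\frac1{2\pi i}\int_{(1)}n^{-w/\cL}e^{Bw}k(w)\frac{dw}w .
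$$
Thus $W(n)$ is the integral of $b(x)$ over $x>\log n/\cL-B$. It lies in $[0,1]$ and vanishes for $n\ge X^{B+1}=T^{1/100}$.

Let $f$ be a completely multiplicative function of modulus $1$, and let $\nu$ be the multiplicative function with $\nu(p^j)=1/j!$. We write
$$
N_d(u;f)=\sum_{p\mid n\,\Rightarrow\,P<p\le X}\frac{u^{\Omega(n)}\nu(n)\chi_d(n)f(n)}{\sqrt n}\,W(n).
$$
Our two amplifiers are
\begin{align*}
R_d&=\frac1{2\pi i}\int G(u)e^{-2uy_d}N_d(u;f)N_d(u;\bar f)\,du,\\
S_d&=\frac1{2\pi i}\int G(u)e^{-(2u+1)y_d}N_d(u;f)N_d(u+1;\bar f)\,du .
\end{align*}
The integrals may be taken over any vertical line, and $R_d$ is real. The role of $R_d$ is to detect $\log|L|=y_d+O(1)$, while $S_d$ also cancels the argument of $L$.

Finally, for $t\in[T/2,3T]$ we normalise one piece of the approximate functional equation by
$$
U_d=e^{-y_d}m(f)\sum_{n\ge1}\frac{\chi_d(n)f(n)}{\sqrt n}V\Big(\frac n{Q_d}\Big),\qquad
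m(f)=\prod_{p\le P}\Big(1-\frac{f(p)}{\sqrt p}\Big),\qquad Q_d=\sqrt{\frac{|d|t}{2\pi}} .
$$

\subsection{Amplified moment results}
In the application $f(n)=n^{-it}$. We shall see in Lemma \ref{lem:mean} that it is enough to compute moments when the $f(p)$ are independent and uniformly distributed on the unit circle. We write $\EE$ for the corresponding expectation. The next two theorems hold uniformly for $t\in[T/2,3T]$ and $d,d'\in\cD$.

\begin{thm}\label{thm:one}
Let $\cM_d$ be one of
$$
R_d^2,\qquad|S_d|^2,\qquad R_dS_dU_d,\qquad|S_dU_d|^2,\qquad|R_dS_dU_d|^2 .
$$
There is a constant $c_\cM$, depending only on this choice and on $B$, such that
$$
\EE\,\cM_d=\big(c_\cM+O(P^{-1/2})\big)\mu_d .
$$
If $B$ is large enough, then the constant belonging to $R_dS_dU_d$ is non-zero.
\end{thm}

The interaction between distinct discriminants is measured by
$$
\kappa=\kappa(d,d')=\sum_{P<p\le Y}\frac{\chi_d\chi_{d'}(p)}p,\qquad Y=\exp\big((\log T)^{1/100}\big).
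$$
Note that $|\kappa|\le\sum_{P<p\le Y}1/p\le\ell/100$.

\begin{thm}\label{thm:two}
Let $d\ne d'$.
\begin{enumerate}
\item If $\cM_d=R_d^2$ or $\cM_d=R_dS_dU_d$, then
$$
\EE\,\cM_d\overline{\cM_{d'}}=\Big(|c_\cM|^2+O\big((P^{-1/2}+|\kappa|)e^{11|\kappa|}\big)\Big)\mu_d\mu_{d'} .
$$
\item If $\cM_d=f(|d|)R_dS_d\overline{U_d}$, then
$$
\EE\,\cM_d\overline{\cM_{d'}}\ll_P(\log T)^{-2}e^{10|\kappa|}\mu_d\mu_{d'} .
$$
\end{enumerate}
\end{thm}

\subsection{Structure of the paper}
Section \ref{sec:lemmas} contains auxiliary estimates. Section \ref{sec:red} reduces Theorems \ref{thm:main} and \ref{thm:mass} to Theorem \ref{thm:L}. The moments in Theorems \ref{thm:one} and \ref{thm:two} are evaluated in Section \ref{sec:moments}, and Theorem \ref{thm:L} is derived from them in Section \ref{sec:deduce}. Section \ref{sec:local} is devoted to Theorem \ref{thm:local}.

\section{Preparatory Lemmas}\label{sec:lemmas}

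Since $\sum_n\Omega(n)!\,\nu(n)n^{-2}=\sum_{j\ge0}(\sum_pp^{-2})^j\le2$ and $|u|^j\le j!\,e^{|u|}$, the coefficients of $N_d(u;f)$ have absolute sum $O(e^{|u|}T^{3/200})$. Integrating over $\Re u=0$, we obtain
\begin{equation}\label{trivial}
R_d,\ S_d\ll T^{3/100},
\end{equation}
and the same bound holds for the absolute sums of their coefficients.

We begin by splitting the $L$-function into two pieces.

\begin{lemma}\label{lem:afe}
Let $f(n)=n^{-it}$ with $t\in[T/2,3T]$, and put $L_d^*=e^{-y_d}m(f)L(\frac12+it,\chi_d)$. For $d\in\cD_\pm$ we have
$$
L_d^*=U_d+\omega_\pm(t)f(|d|)\overline{U_d}+O(T^{-1/3}),
$$
where $\omega_\pm(t)$ has modulus $1$ and depends on $d$ only through its sign.
\end{lemma}

\begin{proof}
The sum over $n$ in the definition of $U_d$ is
$$
\Sigma=\frac1{2\pi i}\int_{(1)}L(\tfrac12+it+s,\chi_d)Q_d^sG(s)\frac{ds}s .
$$
Move the contour to $\Re s=-1$ and apply the functional equation $L(s,\chi_d)=\gamma_d(s)L(1-s,\chi_d)$. On the new line Stirling's formula gives
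$$
\gamma_d(\tfrac12+it+s)=\gamma_d(\tfrac12+it)Q_d^{-2s}\big(1+O(|s|^2/t)\big).
$$
After replacing $s$ by $-s$ we find that
$$
L(\tfrac12+it,\chi_d)=\Sigma+\gamma_d(\tfrac12+it)\overline\Sigma+O(Q_d/t).
$$
Here $\gamma_d(\frac12+it)$ is $|d|^{-it}$ times a unimodular number depending only on $t$ and the sign of $d$. We absorb this number and $m(f)/\overline{m(f)}$ into $\omega_\pm(t)$.
\end{proof}

Fix a smooth function $\Phi\ge0$ which is supported in $[1/2,3]$, is positive on $[1,2]$, and has integral $1$. We write $\langle F\rangle=T^{-1}\int F(t)\Phi(t/T)\,dt$.

\begin{lemma}\label{lem:mean}
Let $F(t,f)$ be any product whose expectation is taken in Theorem \ref{thm:one} or Theorem \ref{thm:two}, and let $f_t(n)=n^{-it}$. Then
$$
\langle F(t,f_t)\rangle=\langle\EE F(t,f)\rangle+O(T^{-1}).
$$
\end{lemma}

\begin{proof}
The product contains at most four amplifiers, at most one factor $U$ and at most one factor $\overline U$. Expand it as $\sum_{m,n}c_{m,n}(t)f(m)\overline{f(n)}$. By the rapid decay of $V$, the terms with $\max(m,n)>T^{3/4}$ contribute $O(T^{-1})$, uniformly in $f$. The other terms satisfy $c_{m,n}^{(j)}(t)\ll_jT^{C-j}$ with $C$ absolute. For $m\ne n$ they have $|\log(m/n)|\ge T^{-3/4}$, and repeated integration by parts shows that they are negligible. The terms with $m=n$ give the expectation.
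\end{proof}

Next we record some sums over primes. Put
$$
\Ein(w)=\int_0^1\frac{1-e^{-wx}}x\,dx,\qquad
\Delta_d(w)=\sum_{\substack{P<p\le X\\p\nmid d}}\frac{1-p^{-w/\cL}}p .
$$

\begin{lemma}\label{lem:primes}
Let $d,d'\in\cD$ be distinct.
\begin{enumerate}
\item For $\Re w\ge-2$ we have $\Ein(w)=\log(1+|w|)+O(1)$.
\item For $\Re w\ge0$ we have $\sum_{p\le X}|1-p^{-w/\cL}|/p\ll\log(2+|w|)$.
\item For $\Re w\ge0$ we have $\Delta_d(w)=\Ein(w)+O_P\big(|w|/\cL+\min(1,\ell|w|/\cL)\big)$.
\item For $\Re s\ge0$ and $Y\le x\le\infty$ we have $\sum_{Y<p\le x}\chi_d\chi_{d'}(p)p^{-1-s}\ll(1+|s|)/\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $|w|\ge1$. Split the integral at $x=1/|w|$, and integrate $e^{-wx}/x$ by parts in the upper range. Part (2) follows from Mertens' estimates and the bound $|1-p^{-w/\cL}|\le\min(2,|w|\log p/\cL)$.

For (3), partial summation from the prime number theorem shows that the sum over all $p\le X$ is $\Ein(w)+O(|w|/\cL)$. The primes $p\le P$ and $p\mid d$ account for the stated error.

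In (4) the character is non-principal, and its modulus is at most $(\log T)^9=(\log Y)^{900}$. The bound follows from the Siegel--Walfisz theorem by partial summation.
\end{proof}

The last lemma says that most pairs of discriminants hardly interact.

\begin{lemma}\label{lem:family}
We have $|\theta_d|\le1$, $\mu_d\asymp Pq/(|d|\sqrt\ell)$ and $\sum_{d\in\cD_\pm}\mu_d\asymp P$. Moreover, for every $d'\in\cD$,
$$
\sum_{\substack{d\in\cD\\(d,d')>1}}\mu_d\ll P^{1/2},\qquad
\sum_{\substack{d\in\cD\\d\ne d'}}\mu_d|\kappa|e^{11|\kappa|}\ll P^{1/2}.
$$
\end{lemma}

\begin{proof}
The first two claims hold because $\sigma_d^2=\ell+O_P(1)$. The range of $d$ consists of $\asymp\sqrt\ell$ dyadic intervals, each of length at least $(\log T)^3$. Consider the integers $d\equiv1\pmod q$ in one such interval. The proportion which are not squarefree is $O(1/P)$, and so is the mean of $\sum_{p\mid d}1/p$. Hence at least half of them satisfy the arithmetic conditions defining $\cD$, which gives the third claim. The proportion having a factor in common with $d'$ is at most $\sum_{p\mid d'}1/p+o(1)\ll P^{-1/2}$, which gives the fourth.

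For the last claim we use a result of Granville and Soundararajan \cite[Proposition 2.2]{GS}, which goes back to Elliott. It implies that for fixed $A\ge1$ and large $Q$, all but at most $Q^{2/A}$ primitive characters of conductor at most $Q$ satisfy
$$
L(1,\chi)=\prod_{p\le(\log Q)^{8A}}\Big(1-\frac{\chi(p)}p\Big)^{-1}\Big(1+O_A\Big(\frac1{\log Q}\Big)\Big).
$$
Take $Q=(\log T)^9$ and $A=18$. As $d$ varies, the characters $\chi_d\chi_{d'}$ are induced by distinct primitive characters, so at most $\log T$ values of $d$ are exceptional. They contribute $o(1)$, since $|\kappa|\le\ell/100$ and $\mu_d\le(\log T)^{-3}$.

For the other $d$, Lemma \ref{lem:primes}(4) gives $\kappa=\kappa_1+o(1)$, where
$$
\kappa_1=\sum_{P<p\le(9\ell)^{144}}\Big(\frac dp\Big)\frac{\chi_{d'}(p)}p .
$$
Here we have used that $dd'$ has $O(\ell)$ prime factors. We average over all $d\equiv1\pmod q$ in a dyadic interval. By periodicity, the mean of $\kappa_1^2$ is at most $\sum_{p>P}p^{-2}+o(1)\ll1/P$.

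The primes $p>\ell$ contribute $O(1)$ to $\kappa_1$. The product of the primes up to $\ell$ is $(\log T)^{1+o(1)}$, so the Chinese remainder theorem shows that the mean of $e^{22|\kappa_1|}$ is $\ll\prod_p\cosh(22/p)\ll1$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Some initial reductions}\label{sec:red}

In this section we assume Theorem \ref{thm:L}. The product of $L$-values appearing there is a sum of $E_t$ over Heegner points, some of which lie high in the cusp. We bring these back to $\mathcal K$ by means of a Hecke operator.

\begin{lemma}\label{lem:cusp}
For $y\ge1/2$ we have $E_t(x+iy)\ll y^{3/5}M(t)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
By periodicity we may assume $y>2$. The Hecke relation at $2$ reads
$$
E_t(2z)+E_t\Big(\frac z2\Big)+E_t\Big(\frac{z+1}2\Big)=2\sqrt2\cos(t\log2)E_t(z).
$$
Put $e_j=2^{-j/2}\sum_{a\bmod2^j}E_t((z+a)/2^j)$. Summing the relation over the points $(z+a)/2^j$ gives
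$$
e_{j-1}+e_{j+1}=2\cos(t\log2)\,e_j\qquad(j\ge1).
$$
Solving this recurrence backwards and using $|\sin n\phi|\le n|\sin\phi|$, we obtain $|e_0|\le(j+1)|e_j|+j|e_{j+1}|$. Choose $j$ with $1<2^{-j}y\le2$. Then $|e_j|\le2^{j/2}M(t)$ and $|e_{j+1}|\le2^{(j+1)/2}M(t)$. Hence $E_t(z)=e_0\ll y^{1/2}(\log y)M(t)$.
\end{proof}

Let $D<-4$ be a fundamental discriminant. To each reduced form $Q=[a,b,c]$ of discriminant $D$ we attach the Heegner point $z_Q=(-b+i\sqrt{|D|})/(2a)$.

\begin{lemma}\label{lem:heights}
We have $\sum_Q(\Im z_Q)^{3/5}\ll|D|^{1/2}(1+L(1,\chi_D))$.
\end{lemma}

\begin{proof}
A reduced form has $a\le|D|^{1/2}$, and at most $(1*\chi_D)(a)$ reduced forms have first coefficient $a$. The sum is therefore
$$
\ll|D|^{3/10}\sum_{a\ge1}\frac{(1*\chi_D)(a)}{a^{3/5}}e^{-a/\sqrt{|D|}}
=\frac{|D|^{3/10}}{2\pi i}\int_{(1)}\zeta(\tfrac35+s)L(\tfrac35+s,\chi_D)\Gamma(s)|D|^{s/2}\,ds .
$$
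Move the contour to $\Re s=1/10$. The residue at $s=2/5$ is $\Gamma(2/5)L(1,\chi_D)|D|^{1/5}$. Burgess' bound $L(s,\chi_D)\ll|s||D|^{3/16+\varepsilon}$ on $\Re s=1/2$, see \cite[Chapter 12]{IK}, gives by convexity $L(\frac35+s,\chi_D)\ll(1+|s|)|D|^{1/8}$ on the new line. The remaining integral is thus $O(|D|^{1/8+1/20})=O(|D|^{1/5})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For a character $\psi$ of the class group of discriminant $D$, with $L$-function $L(s,\psi)$, we have the classical identity
\begin{equation}\label{hecke}
\zeta(2s)\sum_Q\psi(Q)E(z_Q,s)=\Big(\frac{\sqrt{|D|}}2\Big)^sL(s,\psi).
\end{equation}
If $D=dd'$ with $d,d'$ coprime fundamental discriminants, and $\psi_0$ is the corresponding genus character, then Kronecker's factorisation states that $L(s,\psi_0)=L(s,\chi_d)L(s,\chi_{d'})$. Both facts may be found in \cite[Chapter 22]{IK}. Together with Lemmas \ref{lem:cusp} and \ref{lem:heights} they give
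$$
M(t)\gg\frac{|L(\frac12+it,\chi_d)L(\frac12+it,\chi_{d'})|}{|dd'|^{1/4}\,(1+L(1,\chi_{dd'}))\,|\zeta(1+2it)|}.
$$
Since $\int_T^{2T}|\zeta(1+2it)|^2\,dt\ll T$, we have $\zeta(1+2it)\ll\varepsilon^{-1/2}$ outside a set of measure $\varepsilon T/2$. It remains to apply Theorem \ref{thm:L} with $\varepsilon/2$ in place of $\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:mass}}
Choose $z\in\mathcal K$ with $|E_t(z)|=M(t)$. Since $E_t$ is an eigenfunction, its mean over the circle of radius $\rho\le r$ about $z$ is $E_t(z)$ multiplied by
$$
\frac1\pi\int_0^\pi(\cosh\rho+\sinh\rho\cos\phi)^{-1/2+it}\,d\phi=J_0(t\rho)+O(\rho+t\rho^2).
$$
The error is $O(T^{-1/2})$, and $\int_0^xJ_0(v)^2v\,dv\gg x^2/(1+x)$ for $x>0$. Applying the Cauchy--Schwarz inequality on each circle, we see that the mean of $|E_t|^2$ over $B(z,r)$ is $\gg M(t)^2/(1+tr)$. By Theorem \ref{thm:main}, for any $\varepsilon>0$ and large $T$ this mean exceeds $A\log t$ outside a set of measure $\varepsilon T$. \qed

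\section{Amplified moments}\label{sec:moments}

We prove Theorems \ref{thm:one} and \ref{thm:two} together. The factors attached to one discriminant will be called a \emph{block}, so there are either one or two blocks. When there is only one we put $\kappa=0$.

\subsection{An integral representation}
The definitions of $W$ and $V$ give
\begin{align*}
N_d(a;f)&=\frac1{2\pi i}\int_{(1)}\exp\Big(a\sum_{P<p\le X}\frac{\chi_d(p)f(p)}{p^{1/2+w/\cL}}\Big)e^{Bw}k(w)\frac{dw}w,\\
U_d&=\frac{e^{-y_d}}{2\pi i}\int_{(\cL)}m(f)\prod_p\Big(1-\frac{\chi_d(p)f(p)}{p^{1/2+v/\cL}}\Big)^{-1}Q_d^{v/\cL}G\Big(\frac v\cL\Big)\frac{dv}v .
\end{align*}
The conjugates $\overline{S_d}$ and $\overline{U_d}$ are obtained by interchanging $f$ and $\bar f$. We insert these formulae everywhere. Each amplifier then carries one variable $u$ and two variables $w$, and each factor $U$ or $\overline U$ carries one variable $v$.

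We say that $N_d(a;f)$ has \emph{exponent} $a$ and \emph{shift} $w$, and that $U_d$ has exponent $1$ and shift $v$. In a given block, let $(a,x)$ run over the exponents and shifts of the factors involving $f$, and let $(a',x')$ run over those of the factors involving $\bar f$. Put
$$
\lambda=\sum a,\qquad\lambda'=\sum a',\qquad
\alpha(p)=\sum ap^{-x/\cL},\qquad\beta(p)=\sum a'p^{-x'/\cL},
$$
where the factors $N_d$ are omitted from $\alpha(p)$ and $\beta(p)$ when $p>X$. The powers of $e^{-y_d}$ in the block combine to give $e^{-(\lambda+\lambda')y_d}$.

We have $\lambda'-\lambda=2j$, where $j=\pm1$ for the two blocks in Theorem \ref{thm:two}(2), and $j=0$ in all other cases. Move all the $u$-contours of a block to the common line for which
$$
\lambda=2-j+i\tau,\qquad\lambda'=2+j+i\tau,
$$
where $\tau$ is the sum of the imaginary parts of its variables $u$. Inspection of the cases shows the following.
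\begin{itemize}
\item[($*$)] If a block contains $U_d$, then the exponents of its factors $N_d(\cdot\,;\bar f)$ have a sum with real part at least $1$. The same holds for $\overline{U_d}$ and the factors $N_d(\cdot\,;f)$.
\end{itemize}

Let $H=1+\sum|u|$, the sum being over all the variables $u$. We take the expectation prime by prime, and move the $v$-contours to $\Re v=1$. This is permitted because, as the next computation shows, the resulting Euler product converges absolutely when all $\Re v>0$.

The primes $p\le P$ contribute a factor $\mathcal F\ll_P1$. By the choice of $m(f)$, it tends to $1$ when the $v$ are fixed and $T\to\infty$.

For $p>P$, let $\alpha^*=\sum\chi_d(p)\alpha(p)$ and $\beta^*=\sum\chi_d(p)\beta(p)$, the sums being over the blocks. These numbers are $O(H)$. Leaving aside the twists $f(|d|)$ for the moment, the random factor at $p$ has logarithm
$$
\frac{\alpha^*f(p)+\beta^*\overline{f(p)}}{\sqrt p}+\frac{c_1f(p)^2+c_2\overline{f(p)}^2}p+O(p^{-3/2}),
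$$
with deterministic $c_1,c_2\ll1$. Put $h_p=H/\sqrt p$. The expectation of this factor is $1+\alpha^*\beta^*/p+O(h_p^3)$ when $h_p\le1$, and its modulus is always at most $e^{O(h_p)}$. We may therefore write it as $\mathcal A_p\exp(\alpha^*\beta^*/p)$, where
\begin{equation}\label{local}
|\mathcal A_p-1|\le\exp(Ch_p^3)-1
\end{equation}
for an absolute constant $C$.

In Theorem \ref{thm:two}(2) there is a further factor $f(p)^{\pm1}$ when $p$ divides exactly one of $d,d'$. The expectation is then $O(h_p)$ for $h_p\le1$, so we still have $|\mathcal A_p|\le\exp(Ch_p^3)$ after enlarging $C$. In every case $\mathcal A=\prod_{p>P}\mathcal A_p$ satisfies $|\mathcal A|\le\exp(O(H^3))$.

The sum $\sum_{p>P}\alpha^*\beta^*/p$ contains, for each block, the term
$$
\sum_{p>P,\ p\nmid d}\frac{\alpha(p)\beta(p)}p=\lambda\lambda'\sigma_d^2-\mathcal R,
\qquad
\mathcal R=\sum_{(a,x),(a',x')}aa'\Delta_d(x+x')-\sum_{p>X}\frac1{p^{1+(v+v')/\cL}} .
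$$
The last sum is present only if the block contains both $U_d$ and $\overline{U_d}$, with shifts $v$ and $v'$. When there are two blocks, which we distinguish by subscripts, there is also the cross term
$$
\mathcal C=\sum_{p>P}\frac{\chi_d\chi_{d'}(p)}p\big(\alpha_1(p)\beta_2(p)+\alpha_2(p)\beta_1(p)\big).
$$
For one block we set $\mathcal C=0$. Since $\lambda\lambda'=(2+i\tau)^2-j^2$, the definitions of $y_d$ and $\theta_d$ show that the required expectation is the integral of
\begin{multline}\label{integrand}
\mathcal F\mathcal A\,e^{\mathcal C}\prod_{\rm blocks}\frac{Pq}{|d|}\exp\big(i\theta_d\sigma_d\tau-\sigma_d^2\tau^2-j^2\sigma_d^2-\mathcal R\big)\\
\times\prod_uG(u)\prod_w\frac{e^{Bw}k(w)}w\prod_v\frac{Q_d^{v/\cL}G(v/\cL)}v,
\end{multline}
with a factor $1/(2\pi i)$ for each variable.

\subsection{A majorant}
Let $w_*$ and $v_*$ be the largest moduli of the variables $w$ and $v$, with $v_*=0$ if there is no $v$. Put
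$$
\mathcal E=H^3+(v_*/\cL)^3+\log^3(2+w_*).
$$
By Lemma \ref{lem:primes}(2), replacing every $w$ by $0$ changes $\mathcal R$ and $\mathcal C$ by $O(H^2\log(2+w_*))=O(\mathcal E)$. We make this replacement while estimating them.

We have $\Delta_d(0)=0$, and by ($*$) the coefficient of each $\Delta_d(v)$ in $\mathcal R$ has real part at least $1$. The term $\Delta_d(v+v')$, if present, has coefficient $1$, and the sum over $p>X$ is $O(1)$. Parts (1) and (3) of Lemma \ref{lem:primes} therefore give
\begin{equation}\label{Rbound}
\sum_{\rm blocks}\Re\mathcal R\ge\sum_v\log|v|-O_P(\mathcal E).
\end{equation}

By Lemma \ref{lem:primes}(4), the primes $p>Y$ contribute $O(H^2(1+v_*/\cL))=O(\mathcal E)$ to $\mathcal C$. For the primes $p\le Y$ we distinguish two cases.

If $v_*\le\cL/\log Y$, then $\alpha_i(p)=\lambda_i+O(\log p/\log Y)$, and similarly for $\beta_i(p)$. These primes then contribute $(\lambda_1\lambda_2'+\lambda_2\lambda_1')\kappa+O(H)$. The real part of this is at most
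$$
10|\kappa|+\frac\ell{100}(\tau_1^2+\tau_2^2)+O(H).
$$

If $v_*>\cL/\log Y=\eta(\log T)^{99/100}$, we use $|\alpha_i(p)|,|\beta_i(p)|\le3+|\tau_i|$. The contribution then has modulus at most
$$
\frac\ell{50}(3+|\tau_1|)(3+|\tau_2|)\le\frac\ell{50}(18+\tau_1^2+\tau_2^2)\le\frac12\log v_*+\frac\ell{50}(\tau_1^2+\tau_2^2).
$$

In both cases
\begin{equation}\label{Cbound}
\Re\mathcal C\le10|\kappa|+\frac\ell{50}(\tau_1^2+\tau_2^2)+\frac12\sum_v\log|v|+O(\mathcal E).
\end{equation}
The factor $\exp(O_P(\mathcal E))$ is absorbed by the decay of $G$ and $k$, and $Q_d^{v/\cL}\ll1$. It follows from \eqref{Rbound} and \eqref{Cbound} that \eqref{integrand} is
\begin{equation}\label{majorant}
\ll_Pe^{10|\kappa|}\prod_{\rm blocks}\frac{\exp(-j^2\sigma_d^2-\sigma_d^2\tau^2/2)}{|d|}\prod_ue^{-|u|^2}\prod_w|w|^{-2}\prod_v|v|^{-3/2}.
\end{equation}

In each block we eliminate one variable $u$ in favour of $\xi=\sigma_d\tau$, bounding its factor $e^{-|u|^2}$ by $1$. Integrating \eqref{majorant} and using Lemma \ref{lem:family}, we find that the expectation is
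\begin{equation}\label{upper}
\ll_Pe^{10|\kappa|}\prod_{\rm blocks}\mu_d\,e^{-j^2\sigma_d^2}.
\end{equation}
This proves Theorem \ref{thm:two}(2). It also proves Theorem \ref{thm:two}(1) when $|\kappa|>\ell^{1/4}$, since $e^{|\kappa|}$ then exceeds the implied constant in \eqref{upper}.

\subsection{The main term}
Suppose now that $j=0$ and $|\kappa|\le\ell^{1/4}$. Fix the variables $\xi,w,v$ and the remaining variables $u$, and let $T\to\infty$, so that $\tau\ll\ell^{-1/2}$. The following statements are uniform in $t,d,d'$.

We have $\mathcal F\to1$ and $Q_d^{v/\cL}G(v/\cL)\to e^{v/(2\eta)}$. By Lemma \ref{lem:primes}(3) and the prime number theorem, $\mathcal R$ tends to
$$
\mathcal R_\infty=\sum_{(a,x),(a',x')}aa'\Ein(x+x')-\int_1^\infty e^{-(v+v')r}\frac{dr}r .
$$
Here the exponents are evaluated at $\tau=0$, and the last term is present under the same condition as before.

For two blocks, the primes $p>Y$ contribute $o(1)$ to $\mathcal C$ by Lemma \ref{lem:primes}(4). For $p\le Y$, both $\alpha_i(p)$ and $\beta_i(p)$ equal $2+i\tau_i+O(\log p/\cL)$. Hence $\mathcal C=8\kappa+o(1)$.

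The factor $\mathcal A_p$ depends on the variables only through the numbers $\alpha(p)$, $\beta(p)$ and $p^{-v/\cL}$. For fixed $p$ these tend to $2$, $2$ and $1$. The tail of the product is controlled by \eqref{local}, so $\mathcal A=\mathcal A_0+o(1)$, where $\mathcal A_0$ does not depend on the variables of integration. At the limiting values \eqref{local} holds with $h_p\ll p^{-1/2}$, and so $\mathcal A_0=1+O(P^{-1/2})$.

We now use dominated convergence, with the majorant \eqref{majorant}. Each $\xi$-integral gives
$$
\frac{Pq}{|d|}\cdot\frac1{2\pi\sigma_d}\int_{-\infty}^\infty e^{i\theta_d\xi-\xi^2}\,d\xi=\mu_d .
$$
The other variables of a block $\cM_d$ give the constant
$$
c_\cM=\int e^{-\mathcal R_\infty}\prod_uG(u)\prod_w\frac{e^{Bw}k(w)}w\prod_v\frac{e^{v/(2\eta)}}v .
$$
This integral is taken subject to $\tau=0$, with a factor $1/(2\pi i)$ for each free variable. The block $\overline{\cM_d}$ gives $\overline{c_\cM}$. We conclude that
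\begin{align*}
\EE\,\cM_d&=\big(\mathcal A_0c_\cM+o(1)\big)\mu_d,\\
\EE\,\cM_d\overline{\cM_{d'}}&=\big(\mathcal A_0e^{8\kappa}|c_\cM|^2+o(e^{10|\kappa|})\big)\mu_d\mu_{d'},
\end{align*}
where in each line $\mathcal A_0=1+O(P^{-1/2})$. This gives Theorem \ref{thm:two}(1) and the formula in Theorem \ref{thm:one}.

\subsection{Non-vanishing of the constant}\label{sec:nonzero}
In this subsection the implied constants are independent of $B$. For $\cM_d=R_dS_dU_d$ the two amplifier variables are $u$ and $1-u$, so that
$$
c_\cM=\frac1{2\pi i}\int_{(1/2)}G(u)G(1-u)I(u)\,du,
$$
where
$$
I(u)=\frac1{(2\pi i)^5}\int_{(1)^5}e^{-\mathcal R_\infty}e^{v/(2\eta)}\frac{dv}v\prod_we^{Bw}k(w)\frac{dw}w .
$$
The function $\mathcal R_\infty$ is entire in the five shifts, and vanishes when they all vanish. Since $\lambda'=2$, Lemma \ref{lem:primes}(1) gives
$$
e^{-\mathcal R_\infty}\ll(1+|v|)^{-2}\exp\big(O(H^2\log(2+w_*))\big)
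$$
whenever all the shifts have real part in $[-1,1]$.

Move the five contours to real part $-1$. Taking the residue at $0$ in every variable gives $1$. In each of the other terms some variable lies on the new line, where it supplies a factor $e^{-B}$ or $e^{-1/(2\eta)}\le e^{-B}$. Thus $I(u)=1+O(\exp(-B+O(H^3)))$, and
$$
c_\cM=\frac1{2\pi}\int_{-\infty}^\infty|G(\tfrac12+ix)|^2\,dx+O(e^{-B}).
$$
We fix $B$ so large that this is non-zero. The proofs of Theorems \ref{thm:one} and \ref{thm:two} are complete. \qed

\section{Deduction of large values of $L$-functions}\label{sec:deduce}

We now prove Theorem \ref{thm:L}. Take $f(n)=n^{-it}$, and let $c\ne0$ be the constant belonging to $R_dS_dU_d$. We apply Theorems \ref{thm:one} and \ref{thm:two} to averages over $t$ by means of Lemma \ref{lem:mean}. Put
$$
Z_\pm=\sum_{d\in\cD_\pm}R_dS_dL_d^*,\qquad\Pi_\pm=\sum_{d\in\cD_\pm}\mu_d\asymp P .
$$

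By Lemma \ref{lem:afe} and \eqref{trivial} we have $Z_\pm=Z_\pm'+\omega_\pm(t)Z_\pm''+o(1)$, where
$$
Z_\pm'=\sum_{d\in\cD_\pm}R_dS_dU_d,\qquad Z_\pm''=\sum_{d\in\cD_\pm}f(|d|)R_dS_d\overline{U_d}.
$$
Theorem \ref{thm:one} gives $\langle Z_\pm'\rangle=c\,\Pi_\pm+O(P^{1/2})$. It also shows that the terms $d=d'$ contribute $O(P)$ to the mean square of each piece. For the terms $d\ne d'$ we use Theorem \ref{thm:two} and Lemma \ref{lem:family}. This gives
$$
\langle|Z_\pm'|^2\rangle=|c|^2\Pi_\pm^2+O(P^{3/2}),\qquad\langle|Z_\pm''|^2\rangle\ll P,
$$
and hence
\begin{equation}\label{variance}
\langle|Z_\pm-c\,\Pi_\pm|^2\rangle\ll P^{3/2}.
\end{equation}
Theorem \ref{thm:one} and Lemma \ref{lem:afe} also give
\begin{equation}\label{mass}
\langle\mathcal S\rangle\ll P,\qquad\text{where}\quad\mathcal S=\sum_{d\in\cD}\big(R_d^2+|S_d|^2+|S_dL_d^*|^2\big).
\end{equation}

Call a pair $(d,d')\in\cD_+\times\cD_-$ \emph{good} if $d$ and $d'$ are coprime and $|\kappa|\le1$, and \emph{bad} otherwise. By Theorem \ref{thm:two}(1) and Lemma \ref{lem:family},
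\begin{equation}\label{bad}
\langle\mathcal B\rangle\ll P^{3/2},\qquad\text{where}\quad\mathcal B=\sum_{(d,d')\ {\rm bad}}R_d^2R_{d'}^2 .
\end{equation}

Markov's inequality and \eqref{variance}--\eqref{bad} show that
$$
|Z_+Z_-|\gg P^2,\qquad\mathcal S\le P^{9/8},\qquad\mathcal B\le P^{13/8}
$$
for all $t\in[T,2T]$ outside a set of measure $O(P^{-1/8}T)$. Fix such a $t$, and expand $Z_+Z_-$ as a sum over pairs. By the Cauchy--Schwarz inequality the bad pairs contribute at most $\mathcal B^{1/2}\mathcal S\le P^{31/16}$. The good pairs contribute at most $\mathcal S^2\max|L_d^*L_{d'}^*|$, the maximum being over good pairs. Since $P$ is large, some good pair satisfies
$$
|L_d^*L_{d'}^*|\gg P^{-1/4}.
$$

We have $m(f)\ll_P1$ and $e^{y_d}\gg_P|d|^{1/4}\log T$. For this pair, therefore,
$$
|L(\tfrac12+it,\chi_d)L(\tfrac12+it,\chi_{d'})|\gg_P|dd'|^{1/4}(\log T)^2 .
$$
Lemma \ref{lem:primes}(4) and $|\kappa|\le1$ give $L(1,\chi_{dd'})\ll\log P$. Choosing $P$ large in terms of $\varepsilon$ proves Theorem \ref{thm:L}, and with it Theorems \ref{thm:main} and \ref{thm:mass}. \qed

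\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We shall show that when the genus character gives a large value, it dominates all the other class group characters put together. In this section $d>0>d'$ are coprime fundamental discriminants in the range of Theorem \ref{thm:L}. We write $D=dd'$, we let $h$ be the class number, and we let $\psi_0$ be the genus character attached to $d,d'$. The hypothesis of Theorem \ref{thm:local} is assumed.

\begin{lemma}\label{lem:mixed}
Uniformly in $d,d'$ and in class group characters $\psi\ne\psi_0$, we have
$$
\int_T^{2T}|L(\tfrac12+it,\psi_0)|^4|L(\tfrac12+it,\psi)|^2\,dt\ll T\ell(\log T)^{11}.
$$
\end{lemma}

\begin{proof}
We follow Soundararajan's method \cite{SoundMom}. Let $F(s)=L(s,\psi_0)^2L(s,\psi)$, and write $\log F(s)=\sum_na(n)n^{-s}$, so that $|a(n)|\le6$.

Let $\lambda_\psi(p)$ be the $p$th coefficient of $L(s,\psi)$, which is real. For $p\nmid D$ we have $\lambda_\psi(p)\lambda_{\psi'}(p)=\lambda_{\psi\psi'}(p)+\lambda_{\psi\overline{\psi'}}(p)$. Denoting the trivial character by $1$, we deduce that
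$$
a(p)^2=9\lambda_1(p)+\lambda_{\psi^2}(p)+8\lambda_{\psi\psi_0}(p)\le10\lambda_1(p)+8\lambda_{\psi\psi_0}(p).
$$
For any character $\psi'$ we have $\sum_{p\le T}\lambda_{\psi'}(p)/p=\log L(1+1/\log T,\psi')+O(1)$. By the standard bounds at the edge of the critical strip, this $L$-value is $O(\log^2|D|)$ if $\psi'\ne1$, and $O(\log T\log|D|)$ if $\psi'=1$. As $\psi\psi_0\ne1$, it follows that
\begin{equation}\label{var}
\sum_{p\le T}\frac{a(p)^2}p\le10\ell+O(\log\ell)\le10.1\,\ell .
\end{equation}

We use two known estimates. The first is due to Soundararajan \cite{SoundMom} for $\zeta$, and to Chandee \cite[Theorem 2.1]{Chandee} for entire $L$-functions. The analytic conductor of $F$ at height $t\in[T,2T]$ is at most $T^7$, so it gives, for $2\le x\le T$,
\begin{equation}\label{sound}
\log|F(\tfrac12+it)|\le\Re\sum_{n\le x}\frac{a(n)}{n^{1/2+1/\log x+it}}\,\frac{\log(x/n)}{\log x}+C\,\frac{\log T}{\log x},
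\end{equation}
with an absolute constant $C\ge1$. The second \cite[Lemma 3]{SoundMom} states that, for complex numbers $b_p$ and $x^k\le T/\log T$,
\begin{equation}\label{primemoment}
\int_T^{2T}\Big|\sum_{p\le x}b_pp^{-it}\Big|^{2k}dt\ll Tk!\Big(\sum_{p\le x}|b_p|^2\Big)^k .
\end{equation}

We bound the measure of the set on which $\log|F(\frac12+it)|>v$, where $v\ge\ell$. By the convexity bound we may assume $v\le7\log T$. Take $x=T^{100C/v}$, so that the last term of \eqref{sound} is $v/100$. The cubes and higher powers of primes, together with the squares of primes $p\le v$, contribute $O(\log\log v)$.

Consider next the remaining squares, and the primes in $(x^{1/\ell},x]$. In each of these two sums the squares of the coefficients add up to $O(\log\ell)$. We apply \eqref{primemoment} with $k=\lfloor v/(200C)\rfloor$, replacing $t$ by $2t$ for the squares. Each sum then exceeds $v/100$ in modulus only on a set of measure
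$$
\ll T\big(O(v^{-1}\log\ell)\big)^k\ll Te^{-9v}.
$$

Outside these sets, the sum over $p\le x^{1/\ell}$ must exceed $0.96v$ in modulus. We apply \eqref{var} and \eqref{primemoment} with $k=\lfloor\min((0.96v)^2/(10.1\ell),10v)\rfloor$. This bounds the measure by
$$
\ll Tk!\,k^{-k}\ll T\big(e^{-v^2/(11\ell)}+e^{-9v}\big).
$$
Integrating against $e^{2v}\,dv$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\sum_{d,d'}1/|D|\ll\ell$ and $h\ll\ell|D|^{1/2}$. By Lemma \ref{lem:mixed}, the quantity
$$
\sum_{d,d'}\frac{|L(\frac12+it,\psi_0)|^4}{|D|(\log T)^8}\cdot\frac1{|D|^{1/2}}\sum_{\psi\ne\psi_0}|L(\tfrac12+it,\psi)|^2
$$
has mean $O(\ell^3(\log T)^3)$ on $[T,2T]$. It is therefore at most $(\log T)^{7/2}$ outside a set of measure $o(T)$.

Discard this set, the exceptional set of Theorem \ref{thm:L} with $\varepsilon/3$ in place of $\varepsilon$, and a set of measure $\varepsilon T/3$ outside which $\zeta(1+2it)\ll_\varepsilon1$. For each remaining $t$, the pair $d,d'$ supplied by Theorem \ref{thm:L} satisfies
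$$
\sum_{\psi\ne\psi_0}|L(\tfrac12+it,\psi)|^2\ll_\varepsilon|D|^{1/2}(\log T)^{7/2}\ll_\varepsilon\frac{|L(\frac12+it,\psi_0)|^2}{\sqrt{\log T}} .
$$
We invert \eqref{hecke} and apply Parseval's identity on the class group. This shows that all but $o(h)$ of the reduced forms $Q$ satisfy
$$
|E_t(z_Q)|\ge\frac{|D|^{1/4}|L(\frac12+it,\psi_0)|}{2h\,|\zeta(1+2it)|}\gg_\varepsilon(\log T)^2,
$$
where the last step uses $h=\pi^{-1}|D|^{1/2}L(1,\chi_D)$.

By Duke's theorem \cite{Duke}, the points $z_Q$ equidistribute on the modular surface as $D\to-\infty$ through fundamental discriminants. For large $T$, a positive proportion of them are therefore equivalent to points of the given open set. At least one of these satisfies the last inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

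\bibitem{AB} L.-P. Arguin and E. Bailey, \emph{Large deviation estimates of Selberg's central limit theorem and applications}, Int. Math. Res. Not. (2023).

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi{\l}{\l}, \emph{The Fyodorov--Hiary--Keating conjecture. I, II}, arXiv:2007.00988 and arXiv:2307.00982.

\bibitem{Berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977).

\bibitem{Blomer} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem{BDHHS} A. Bondarenko, P. Darbar, M. V. Hagen, W. Heap and K. Seip, \emph{A dichotomy for extreme values of zeta and Dirichlet $L$-functions}, Bull. Lond. Math. Soc. \textbf{55} (2023).

\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

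\bibitem{Chandee} V. Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem{dCI} M. de Courcy-Ireland, \emph{Small-scale equidistribution for random spherical harmonics}, arXiv:1711.01317.

\bibitem{DK} G. Djankovi\'c and R. Khan, \emph{On the random wave conjecture for Eisenstein series}, Int. Math. Res. Not. (2020).

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988).

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{Harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HR} D. A. Hejhal and B. N. Rackner, \emph{On the topography of Maass waveforms for $\mathrm{PSL}(2,\mathbb Z)$}, Experiment. Math. \textbf{1} (1992).

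\bibitem{Hum} P. Humphries, \emph{Equidistribution in shrinking sets and $L^4$-norm bounds for automorphic forms}, Math. Ann. \textbf{371} (2018).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995).

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H^2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995).

\bibitem{Mil} D. Mili\'cevi\'c, \emph{Large values of eigenfunctions on arithmetic hyperbolic surfaces}, Duke Math. J. \textbf{155} (2010).

\bibitem{SoundRes} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008).

\bibitem{SoundMom} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. \textbf{170} (2009).

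\bibitem{Young} M. P. Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. \textbf{69} (2018).

\end{thebibliography}
\end{document}
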